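# Generic free resolutions of length three from matrix coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Weyman's theorem on generic free resolutions of length three, for Dynkin and non-Dynkin formats alike. We define the generic ring directly from matrix coefficients of the Kac–Moody Lie algebra of the graph $T_{p,q,r}$. Its decomposition, its flat degeneration and its finite generation in the Dynkin case are then read off from the definition. Acyclicity follows from the sign of one Casimir eigenvalue, and universality from lifting Koszul cocycles. We also identify the ring with the one Weyman obtained by killing cycles.

## §1. Introduction

The subject of this paper is Weyman's theorem on generic free resolutions of length three. All rings are commutative $\mathbb C$-algebras.

A complex of free modules
$$0\to F_3\xrightarrow{d_3}F_2\xrightarrow{d_2}F_1\xrightarrow{d_1}F_0$$
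has *format* $(n_0,n_1,n_2,n_3)$ if $F_k$ has rank $n_k$. Put $r_3=n_3$, $r_2=n_2-r_3$, $r_1=n_1-r_2$, and
$$p=r_1+1,\qquad q=r_2-1,\qquad r=r_3+1 .$$
We consider the same formats as [W18], namely those with $n_0\ge r_1\ge1$, $r_2\ge2$ and $r_3\ge1$. In a resolution of any other format, $d_3$ is a split injection.

A ring $R$ and a complex $\mathbb F$ of the given format over $R$ form a *generic pair* if

a) $\mathbb F$ is acyclic, and

b) each acyclic complex of that format over a Noetherian ring $S$ equals $\mathbb F\otimes_RS$ for some homomorphism $R\to S$.

Hochster [H75] found Noetherian generic pairs in length two. Bruns [Br84] showed that generic pairs exist in every length if no finiteness is required. In length three, Weyman [W89] built a candidate $\hat R_{gen}$ by killing cycles indexed by a graded Lie algebra $\mathbb L$, the defect algebra. In [W18, Theorem 9.1] he proved three things:

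- the ring $\hat R_{gen}$ is generic;
- it degenerates to a ring with a multiplicity free action of $\mathfrak g(T_{p,q,r})\times\mathfrak{gl}(F_2)\times\mathfrak{gl}(F_0)$;
- it is Noetherian when $\mathbb L$ is finite dimensional.

That proof starts from the geometry of the ring of Buchsbaum–Eisenbud multipliers [PW90]. It uses Bott's theorem and a spectral sequence from [W89] to reduce acyclicity to the exactness of certain three-term complexes. It then recognizes $\mathbb L$ through Kostant's homology formula, and the complexes as parts of parabolic BGG resolutions. The multiplication is analyzed with the Grothendieck–Cousin complex.

Our proof needs none of these tools. We start with a ring on which the Kac–Moody algebra already acts, and verify a) and b) for it. Besides basic algebra, we use the acyclicity criterion, two elementary facts on locally nilpotent derivations, and three textbook facts on integrable modules. The main new step is Theorem 6.1: a failure of acyclicity would produce a vector on which a certain Casimir operator acts both by zero and by a negative number.

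The construction owes much to later work on Weyman's ring. Ni and Weyman [NW] obtained differentials from group elements acting on the three representations used in §5, graded at the same two vertices. Ni [Ni] and Guerrieri, Ni and Weyman [GNW1, GNW2] studied the Lie algebra action on $\hat R_{gen}$, the special role of the split complex, and the relation with a flag variety. Those papers suggested the ring of §4. To my knowledge they take genericity from [W89, W18]. Lifting Koszul cycles degree by degree and testing identities on split complexes are ideas from [W89]. The algebra of matrix coefficients is that of Kac and Peterson [KP], and the use of the Casimir operator follows the pattern of Kostant and of Garland and Lepowsky [GL].

Sections 2 and 3 collect the background. Section 4 introduces a ring $A$ of matrix coefficients, and section 5 a complex over it. Section 6 proves that this complex is acyclic. In section 7 we pass from $A$ to the generic ring and prove universality. Section 8 compares the result with Weyman's construction and is used for nothing else. The main theorem is assembled in section 9, and section 10 contains an example.

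## §2. Background from commutative algebra

Let $W$ be a finite dimensional vector space with a linear map to a ring $B$. We write $H^n(W;B)$ for the cohomology of the Koszul complex $\operatorname{Hom}(\bigwedge^\bullet W,B)$. A 2-cocycle is an alternating form $c$ with
$$s\,c(t,w)+t\,c(w,s)+w\,c(s,t)=0,$$
and the 2-coboundaries are the forms $\partial\pi(s,t)=s\pi(t)-t\pi(s)$.

The *depth* of the ideal $WB$ is the least $n$ with $H^n(W;B)\ne0$, or $\infty$ if there is none. It depends only on the ideal, and it is at least the length of any regular sequence in the ideal [BH, §9.1]. We allow a regular sequence to generate the unit ideal. Let $I(d_k)$ be the ideal of $r_k\times r_k$ minors of $d_k$.

**Theorem 2.1** ([BE73], [N76]; see [BH, Theorem 9.1.6]). *Over any ring, a complex of the given format is acyclic if and only if $\operatorname{depth}I(d_k)\ge k$ for $k=1,2,3$.*

**Lemma 2.2** ([F, Chapter 1]). *Let $D$ be a locally nilpotent derivation of $B$.*

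*a) If $B$ is a domain, every divisor of a nonzero element of $\ker D$ lies in $\ker D$.*

*b) If $Dt=1$, then $B$ is a polynomial ring in $t$ over $\ker D$.*

The next lemma places $H^2$ inside a module on which all derivations act. Let $B$ be a domain, let $a,b$ be linearly independent elements forming a regular sequence, and put
$$M=B_{ab}/(B_a+B_b).$$
For a finite dimensional subspace $W\subset B$ containing $a$ and $b$, let $K(W)\subset M$ consist of the classes $g/ab$, with $g\in B$, that are annihilated by $W$.

**Lemma 2.3.** *The map $\operatorname{res}(c)=c(a,b)/ab$ induces an isomorphism $H^2(W;B)\to K(W)$. It commutes with every derivation of $B$ that preserves $W$.*

*Proof.* The class $g/ab$ vanishes exactly when $g\in(a,b)$. Indeed, an equation $g(ab)^{n-1}=a^ng'+b^ng''$ forces $b^{n-1}\mid g'$ and $a^{n-1}\mid g''$. The cocycle identity now shows that res is well defined with values in $K(W)$.

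Suppose $\operatorname{res}(c)=0$. After subtracting a coboundary we have $c(a,b)=0$. Then $b\,c(a,s)=a\,c(b,s)$, so $c(a,s)=a\pi(s)$ for a linear map $\pi$. The cocycle identity for $a,s,t$ gives $c=\partial\pi$.

Given $g/ab\in K(W)$, choose linear maps $\pi,\pi'$ with $sg=b\pi(s)+a\pi'(s)$, $\pi(a)=0$ and $\pi(b)=g$. Then $b\,\partial\pi=-a\,\partial\pi'$. Hence $c=\partial\pi/a$ is a cocycle with values in $B$, and $c(a,b)=g$.

A derivation $D$ preserving $W$ acts on cocycles by $(Dc)(s,t)=D(c(s,t))-c(Ds,t)-c(s,Dt)$. The cocycle identity gives
$$D\operatorname{res}(c)-\operatorname{res}(Dc)=-\frac{c(a,Da)}{a^2}-\frac{c(Db,b)}{b^2},$$
which is zero in $M$. ∎

## §3. The Kac–Moody Lie algebra of the format

The graph $T=T_{p,q,r}$ has a central vertex $u$ and three arms $x_1,\dots,x_{p-1}$; $y_1,\dots,y_{q-1}$; $z_1,\dots,z_{r-1}$, each numbered outwards from $u$. We write $x=x_1$, $z=z_1$ and $y_0=u$.

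Let $\mathfrak g$ be the subalgebra of the Kac–Moody algebra $\mathfrak g(T)$ generated by the Chevalley generators $e_i,f_i$ for $i\in T$, and let $h_i=[e_i,f_i]$. We have $\mathfrak g=\mathfrak g(T)$ unless $T$ is affine. The algebra $\mathfrak g$ is graded by $Q=\bigoplus\mathbb Z\alpha_i$, and we put $Q_+=\bigoplus\mathbb N\alpha_i$.

A *weight* is a tuple $\lambda\in\mathbb Z^T$ of eigenvalues of the $h_i$, and the $\omega_i$ are the fundamental weights. For $\lambda\in\mathbb N^T$, let $V_\lambda$ be the irreducible module with highest weight vector $v_\lambda$. It is graded by $Q_+$: we say that $f_{i_1}\cdots f_{i_n}v_\lambda$ has *drop* $\alpha_{i_1}+\dots+\alpha_{i_n}$.

The following facts hold for any finite simple graph, connected or not.

**(K1) Contravariant form** [K, §9.4]. Let $X\mapsto X^{\mathsf T}$ be the anti-automorphism exchanging $e_i$ and $f_i$. The module $V_\lambda$ has a nondegenerate symmetric form with $\langle Xv,w\rangle=\langle v,X^{\mathsf T}w\rangle$ and $\langle v_\lambda,v_\lambda\rangle=1$. Vectors of different drops are orthogonal.

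**(K2) Complete reducibility** [K, Theorem 10.7]. Suppose that each $f_i$ is locally nilpotent on a $\mathfrak g$-module, and that each vector is killed by all sufficiently long products of the $e_i$. Then the module is a direct sum of modules $V_\lambda$ with $\lambda\in\mathbb N^T$.

**(K3) Casimir operator** [K, Theorem 2.2 and Corollary 2.6]. There is an invariant symmetric form on $\mathfrak g$ that pairs opposite root spaces perfectly. For $\eta,\xi$ of degrees $\pm\sum m_i\alpha_i$ it satisfies $[\eta,\xi]=(\eta,\xi)\sum m_ih_i$. Put $\Omega=2\sum\xi_l\eta_l$, where the $\eta_l$ and $\xi_l$ are dual bases of the positive and negative root spaces. On a vector of $V_\lambda$ with drop $\sum\beta_i\alpha_i$ and weight $\nu$, the operator $\Omega$ is multiplication by $\sum_i\beta_i(\lambda_i+\nu_i+2)$.

For $o\in\{x,z\}$, let $\mathfrak l_o$ be generated by the $e_i,f_i$ with $i\ne o$. It is a product of special linear algebras, because $T\setminus o$ is a union of paths. Let $\mathfrak n_o$ be the sum of the root spaces with positive $\alpha_o$-coefficient.

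By the PBW theorem, $\mathfrak n_o^{\mathsf T}V_\lambda$ is spanned by the vectors whose drop involves $\alpha_o$. Taking orthogonal complements gives
$$C_\lambda:=V_\lambda^{\mathfrak n_z}=U(\mathfrak l_z)v_\lambda,\qquad E_\lambda:=V_\lambda^{\mathfrak n_x}=U(\mathfrak l_x)v_\lambda .$$
These are finite dimensional irreducible modules over $\mathfrak l_z$ and $\mathfrak l_x$ respectively.

As in [W18, §4], the *defect algebra* is $\mathbb L=\mathfrak n_z=\bigoplus_{m>0}\mathbb L_m$, graded by the coefficient of $\alpha_z$. We put $\mathbb L_m^-=\mathbb L_m^{\mathsf T}$. The finite dimensional $\mathfrak l_z$-module $\mathbb L_1$ generates $\mathbb L$, so each $\mathbb L_m$ is finite dimensional. The whole algebra $\mathbb L$ is finite dimensional exactly when $\mathfrak g$ is, that is, when $T$ is a Dynkin diagram.

## §4. The ring $A$ of matrix coefficients

The coproduct makes $U(\mathfrak g)^*$ a commutative ring. By the PBW theorem it is a ring of formal power series, hence a domain. Evaluation at $1$ is a homomorphism $\epsilon:U(\mathfrak g)^*\to\mathbb C$.

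There are two commuting actions of $\mathfrak g$ by derivations, which we call left and right. We mark the right action by a prime:
$$(Xg)(Z)=g(X^{\mathsf T}Z),\qquad (X'g)(Z)=g(ZX).$$
For $v,w\in V_\lambda$ define $[v|w](Z)=\langle v,Zw\rangle$. Then
$$X[v|w]=[Xv|w],\qquad X'[v|w]=[v|Xw],\qquad \epsilon[v|w]=\langle v,w\rangle .$$

**Definition 4.1.** We put $A=\sum_{\lambda\in\mathbb N^T}[V_\lambda|E_\lambda]$, $\Delta^\lambda=[v_\lambda|v_\lambda]$ and $\Delta_i=\Delta^{\omega_i}$. Here a bracket of two spaces denotes a linear span.

The space $A$ is a module over $\mathfrak g\times\mathfrak l_x$, where the second factor acts on the right. It is also stable under $h_x'$. Call an element *singular* if it is killed by all $e_i$ and by all $e_j'$ with $j\neq x$.

A nonzero submodule of $\bigoplus V_\lambda\otimes E_\lambda$ contains some $v_\lambda\otimes v_\lambda$, and $\epsilon(\Delta^\lambda)=1$. Therefore $A\cong\bigoplus V_\lambda\otimes E_\lambda$, and
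$$\text{a singular }g\in A\text{ of left weight }\lambda\text{ equals }\epsilon(g)\Delta^\lambda. \tag{4.1}$$

Write $v\cdot\tilde v$ for the image of $v\otimes\tilde v$ under the Cartan projection $V_\lambda\otimes V_{\tilde\lambda}\to V_{\lambda+\tilde\lambda}$.

**Lemma 4.2.** *The space $A$ is a subring. Let $v\in V_\lambda$ and $\tilde v\in V_{\tilde\lambda}$ have drops $\beta$ and $\tilde\beta$, and let $w\in E_\lambda$, $\tilde w\in E_{\tilde\lambda}$. Then*
$$[v|w]\,[\tilde v|\tilde w]=[v\cdot\tilde v\,|\,w\cdot\tilde w]+\sum_l[v_l|w_l],$$
*where the sum is finite and each $v_l$ has drop strictly smaller than $\beta+\tilde\beta$.*

*Proof.* The product is the function $Z\mapsto\langle v\otimes\tilde v,Z(w\otimes\tilde w)\rangle$. By (K2), decompose $V_\lambda\otimes V_{\tilde\lambda}$ into irreducible modules generated by homogeneous highest weight vectors. The finitely many nonzero components $w_l$ of $w\otimes\tilde w$ are killed by $\mathfrak n_x$.

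On the $l$-th summand, $\langle v\otimes\tilde v,-\rangle$ equals $\langle v_l,-\rangle$ for a unique vector $v_l$. Its drop is $\beta+\tilde\beta$ minus the drop of the generator of that summand. Only the Cartan summand has a generator of drop zero. For that summand, the map $v\otimes\tilde v\mapsto v_l$ is $\mathfrak g$-linear, preserves drops and fixes the generator, so it is the Cartan projection. ∎

By (4.1) we have $\Delta^\lambda=\prod\Delta_i^{\lambda_i}$. For $i\ne x$ we also get a special case of an identity of Fomin and Zelevinsky [FZ]:
$$\Delta_i\,(f_if_i'\Delta_i)-(f_i\Delta_i)(f_i'\Delta_i)=\prod_{j\text{ adjacent to }i}\Delta_j . \tag{4.2}$$
Indeed, the left side is singular, has left weight $2\omega_i-\alpha_i$, and is sent to $1$ by $\epsilon$.

If $v$ and $w$ have drops $\beta$ and $\gamma$, we give $[v|w]$ the *degree* $\beta-\gamma\in Q$. This grades the ring $A$, because $[v|w]$ is supported on the part of $U(\mathfrak g)$ of degree $\gamma-\beta$. Let $D_i$ be the derivation that multiplies an element of degree $\sum\kappa_j\alpha_j$ by $\kappa_i$. Let $\Omega'$ be the operator of (K3) for $\mathfrak l_x$, acting on the right.

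**Lemma 4.3.** *The operator $\Theta=\Omega-\Omega'-\sum_{i\in T}D_i(h_i+h_i'+2)$ vanishes on $A$.*

*Proof.* Let $v\in V_\lambda$ and $w\in E_\lambda$ have drops $\beta,\gamma$ and weights $\nu,\mu$. By (K3), the operator $\Omega-\Omega'$ multiplies $[v|w]$ by
$$\sum\beta_i(\lambda_i+\nu_i+2)-\sum\gamma_i(\lambda_i+\mu_i+2).$$
Since the Cartan matrix is symmetric, this equals $\sum(\beta_i-\gamma_i)(\nu_i+\mu_i+2)$. ∎

Kac and Peterson [KP] proved that the full algebra of matrix coefficients is factorial. We need only the following statement, which has a direct proof.

**Lemma 4.4.** *Each $\Delta_i$ is a prime element of $A$.*

*Proof.* Put $s=\Delta_i$ and $t=f_is$. The ring $B=A_s\cap A_t$ is a $\mathfrak g\times\mathfrak l_x$-module. We check the hypotheses of (K2) for it.

- All Chevalley generators other than $f_i$ and $f_i'$ kill $s$, so the conditions on them hold on $A_s$.
- The generator $f_i$ kills $t$, so it is locally nilpotent on $A_t$.
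- If $i\ne x$, let $g$ be the element (4.2). It lies in $(s,t)$, so $B\subset A_g$. It is killed by $f_i'$, so $f_i'$ is locally nilpotent on $A_g$.

Hence $B$ is generated as a module by singular vectors of dominant weight. By (4.1), such a vector is a multiple of $\Delta^\lambda s^{-n}$ with $\lambda-n\omega_i$ dominant, so it lies in $A$. Thus $B=A$, and $A/sA$ embeds in $A_t/sA_t$. The latter ring is a domain by Lemma 2.2b, because $f_i(s/t)=1$. ∎

**Corollary 4.5.** *For each $\lambda$ there is $g\in[C_\lambda|E_\lambda]$ such that $\Delta^\lambda,g$ is a regular sequence. If $\lambda_x=0$, one can take $g\in[v_\lambda|E_\lambda]$. The sequence $\Delta_z,f_z'\Delta_z$ is regular.*

*Proof.* Let $\lambda_i>0$. Put $D=f_i'$ if $i\neq x$, and $D=f_x$ if $i=x$. Then $D$ preserves the space in question, so it kills a nonzero element of that space. Since $D\Delta_i\ne0$, Lemma 2.2a shows that $\Delta_i$ does not divide this element. A general element of the space is therefore divisible by none of the prime factors of $\Delta^\lambda$.

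For the last claim, $f_z'\Delta_z$ is nonzero and killed by $f_z'$, so $\Delta_z$ does not divide it. ∎

## §5. The complex over $A$

Let $\Gamma$ be the product of special linear groups with Lie algebra $\mathfrak l_z\times\mathfrak l_x$. It acts on the ring
$$A_0=A^{\mathbb L}=\bigoplus_\lambda[C_\lambda|E_\lambda].$$

**Lemma 5.1.** *A $\Gamma$-stable subspace of $A_0$ on which $\epsilon$ vanishes is zero.*

*Proof.* The summands are irreducible. They are pairwise non-isomorphic, since every vertex lies in $T\setminus z$ or in $T\setminus x$. So a nonzero stable subspace contains some $\Delta^\lambda$. ∎

Let $o_1=x_{p-1}$, $o_2=y_{q-1}$ and $o_3=z_{r-1}$ be the ends of the arms. Write $C^k$ and $E^k$ for $C_\lambda$ and $E_\lambda$ with $\lambda=\omega_{o_k}$.

Each of these six modules is the standard representation attached to a path $i_1,i_2,\dots$ starting at $o_k$. For $C^k$ the path is the component of $o_k$ in $T\setminus z$, and for $E^k$ it is the component in $T\setminus x$. If $o_k$ is the deleted vertex, the path is empty and the module is a line. In all cases the vectors
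$$v_\lambda,\quad f_{i_1}v_\lambda,\quad f_{i_2}f_{i_1}v_\lambda,\quad\dots$$
form an orthonormal basis.

The two ends of a path give dual representations, so we may put
$$F_3=C^3,\qquad F_2=(E^3)^*\cong E^2,\qquad F_1=C^1\cong(C^2)^*,\qquad F_0'=(E^1)^* .$$
These spaces have dimensions $n_3,n_2,n_1,r_1$, and $\Gamma$ is the product of their special linear groups. The pairings $[\ |\ ]:C^k\otimes E^k\to A_0$ define $\Gamma$-equivariant maps
$$0\to F_3\otimes A\xrightarrow{d_3}F_2\otimes A\xrightarrow{d_2}F_1\otimes A\xrightarrow{d_1'}F_0'\otimes A. \tag{5.1}$$

**Proposition 5.2.** *The sequence (5.1) is a complex. Applying $\epsilon$ gives an exact complex of vector spaces whose last map is onto. In the bases above, the leading $l\times l$ minors are:*

*a) $\Delta_{z_{r-l}}$ for $d_3$, when $l\le r_3$;*

*b) $\Delta_{y_{q-l}}$ for $d_2$ when $l<r_2$, and $\Delta_x\Delta_z$ when $l=r_2$;*

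*c) $\Delta_{x_{p-l}}$ for $d_1'$, when $l\le r_1$.*

*Proof.* The two paths from $o_k$ share exactly $r_k-1$ vertices. So the bases of $C^k$ and $E^k$ share their first $r_k$ vectors, and all other pairs of basis vectors have different drops.

After applying $\epsilon$, the $k$-th map therefore sends the $r_k$ highest weight spaces of its source isomorphically onto the $r_k$ lowest weight spaces of its target, and it kills the others. This gives the exactness claim. The entries of $d_2d_3$ and of $d_1'd_2$ span $\Gamma$-stable spaces killed by $\epsilon$, so they vanish by Lemma 5.1.

A leading minor of size $l\le r_k$ is singular and is sent to $1$ by $\epsilon$. Its weight is the sum of the weights of the first $l$ basis vectors. This sum telescopes to the stated weight, and (4.1) applies. ∎

The minors of a given size span the $\Gamma$-module generated by the leading one. In particular, the $r_2\times r_2$ minors of $d_2$ span $[C_\lambda|E_\lambda]$ with $\lambda=\omega_x+\omega_z$. The maximal minors of $d_3$ span
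$$W=[v_{\omega_z}|E_{\omega_z}].$$
The letter $W$ denotes this space from now on.

## §6. Acyclicity

**Theorem 6.1.** *The complex (5.1) is acyclic.*

*Proof.* The ideal $I(d_1')$ is nonzero, and $I(d_2)$ has depth at least $2$ by Corollary 4.5. The ideal $I(d_3)=WA$ contains the regular sequence $a=\Delta_z$, $b=f_z'\Delta_z$. By Theorem 2.1 and Lemma 2.3, it remains to show that the submodule $K(W)$ of $M=A_{ab}/(A_a+A_b)$ is zero.

Suppose it is not. Write $f=f_z$ and $W^+=W+fW$.

*Step 1: $K(W^+)\ne0$.* Let $\lambda$ be the sum of the $\omega_j$ over the neighbours $j$ of $z$, so that $\lambda_x=\lambda_z=0$. By (4.2), the ideal $WA$ contains $\Delta^\lambda$. It is stable under the right action of $\mathfrak l_x$, so it contains $[v_\lambda|E_\lambda]$. This space is killed by $f$, and by Corollary 4.5 it contains a regular sequence $g_1,g_2$.

Let $0\ne t\in W$. Since $f^2t=0$, the derivation $f$ is locally nilpotent on $A_{ft}/(g_1,g_2)$, and it sends $t/(ft)$ to $1$. By Lemma 2.2b, the sequence $g_1,g_2,t$ is regular in $A_{ft}$. Hence
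$$K(W)_{ft}\cong H^2(W;A_{ft})=0.$$
So each element of the finite dimensional space $fW$ acts locally nilpotently on $K(W)$. Some nonzero element of $K(W)$ is therefore annihilated by all of $fW$.

*Step 2: a singular vector with dominant weights.* The space $W^+$ is stable under all $e_i,h_i,h_i',D_i$, under $f$, and under the right action of $\mathfrak l_x$. By Lemma 2.3, so is $K(W^+)$. Moreover, $f$ and the $f_j'$ ($j\neq x$) are locally nilpotent on $K(W^+)$, and long products of raising operators kill each element. Both statements hold because they hold for $\operatorname{Hom}(\bigwedge^2W^+,A)$.

Thus $K(W^+)$ contains a nonzero homogeneous singular vector $\zeta$. Let $\nu$ be its left weight, $\mu$ its right weight and $\kappa$ its degree. We claim that
$$\nu_i\ge0\quad\text{and}\quad\mu_i\ge0\qquad\text{for all }i\in T.$$

For $i\ne z$ the derivation $f_i$ kills $a$ and $b$, so it is locally nilpotent on $M$. Hence every $f_i$, and every $f_j'$ with $j\ne x$, is nilpotent on $\zeta$. The representation theory of $\mathfrak{sl}_2$ gives all the inequalities except $\mu_x\ge0$.

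For that one, the eigenvalues of $h_x'$ on $A$ are nonnegative, because drops in $E_\lambda$ do not involve $\alpha_x$. Also $h_x'a=h_x'b=0$, because $x$ and $z$ are not adjacent. So the eigenvalues of $h_x'$ on $M$ are nonnegative.

*Step 3: $\kappa$ is a nonzero element of $Q_+$.* Regard $\zeta$ as an element of $K(W)$. The 2-cocycles on $W$ form a graded, locally finite $\mathfrak l_x$-module that maps onto $K(W)$. By complete reducibility, $\zeta=\operatorname{res}(c)$ for a cocycle $c:\bigwedge^2W\to A$ of degree $\kappa$ that commutes with the $e_j'$, $j\ne x$.

Choose a homogeneous basis $t_l$ of $W$, and let $-\gamma_l$ be the degree of $t_l$. Then $\gamma_l\in Q_+$, and only one $\gamma_l$ is zero. Among the pairs with $c(t_k,t_l)\ne0$, take one with $\gamma_k+\gamma_l$ minimal.

By minimality, all $e_j'$ kill $c(t_k,t_l)$. This element therefore lies in $\bigoplus_\lambda[V_\lambda|v_\lambda]$, and its degree $\kappa-\gamma_k-\gamma_l$ lies in $Q_+$. Since $k\ne l$, the claim follows.

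*Step 4: the Casimir operator.* The positive root vectors acting on the left kill $a$ and $b$. So $\Theta$ is defined on $A_{ab}$, and it preserves $A_a$ and $A_b$.

For $g\in A$, the Leibniz rule shows that $(ab)^{-n}\Theta(g(ab)^n)$ is a polynomial in $n\in\mathbb Z$. It vanishes for $n\ge0$ by Lemma 4.3, hence for all $n$. Thus $\Theta=0$ on $M$.

Both $\Omega$ and $\Omega'$ kill the singular vector $\zeta$, so
$$0=\Theta\zeta=-\sum_{i\in T}\kappa_i(\nu_i+\mu_i+2)\,\zeta .$$
By Steps 2 and 3 the sum is positive. This is a contradiction. ∎

## §7. The ring $\hat R$ and its subrings $R_m$

Let $F_0$ be a vector space of dimension $n_0$. Let $P=\operatorname{Sym}(F_0'\otimes F_0^*)$, and let $\iota:F_0'\otimes P\to F_0\otimes P$ be the generic map.

**Definition 7.1.** We put $\hat R=(A\otimes P)^{SL(F_0')}$ and $d_1=\iota d_1'$. The entries of $d_3,d_2,d_1$ lie in $\hat R$. We denote the resulting complex over $\hat R$ by $\mathbb F$.

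The complex $\mathbb F$ is acyclic. Over $A\otimes P$ this follows from Theorem 6.1 and the injectivity of $\iota$, and taking $SL(F_0')$-invariants is exact.

We next decompose $\hat R$. Let $\Lambda=\mathbb N^T\times\mathbb N$. For $\sigma=(\lambda,n)\in\Lambda$, define $\theta(\sigma)\in\mathbb Z^{n_2}$ and $\chi(\sigma)\in\mathbb N^{r_1}$ as follows.

- The differences $\theta_l-\theta_{l+1}$ are the labels of $\lambda$ along the path from $o_2$ to $o_3$, and $\theta_{r_2}=\lambda_x-n$.
- The differences $\chi_l-\chi_{l+1}$ are the labels of $\lambda$ along $x_{p-1},\dots,x_2$, and $\chi_{r_1}=n$.

Both are additive in $\sigma$, and $E_\lambda\cong S_\theta F_2\otimes (S_\chi F_0')^*$ as an $\mathfrak l_x$-module. The Cauchy formula $P=\bigoplus_\chi S_\chi F_0'\otimes S_\chi F_0^*$ gives
$$\hat R=\bigoplus_{\sigma=(\lambda,n)\in\Lambda}V_\lambda\otimes S_{\theta(\sigma)}F_2\otimes S_{\chi(\sigma)}F_0^* . \tag{7.1}$$
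This is a multiplicity free decomposition for $\mathfrak g\times\mathfrak{sl}(F_2)\times\mathfrak{gl}(F_0)$, which acts by derivations. Weyman uses lowest weight modules instead, and the Chevalley involution exchanges the two conventions.

Since $\hat R$ is a domain, a product of highest weight vectors is a highest weight vector. Hence the highest weight vectors in (7.1) are, up to scalars, the monomials in those attached to the basis of $\Lambda$. These are:

- the $\Delta_i$ with $i\notin\{x_2,\dots,x_{p-1}\}$;
- the leading minors of $d_1$ of sizes $1,\dots,r_1-1$;
- the leading maximal minor of $\iota$.

Let $W_1$ be the span of the maximal minors of $\iota$, and let $W_2=[C_{\omega_x}|v_{\omega_x}]$. By Proposition 5.2, the $r_2\times r_2$ minors of $d_2$ span $W_2W$, and the $r_1\times r_1$ minors of $d_1$ span $W_1W_2$. The spaces $W_1$ and $W_2$ contain the coordinates of the Buchsbaum–Eisenbud multipliers $a_1$ and $a_2$ of [BE74].

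For $m\ge0$, let $R_m\subset\hat R$ be the subring killed by all $\mathbb L_k$ with $k>m$. Then $\hat R=\bigcup_mR_m$.

**Lemma 7.2.** *The ring $R_0$ is generated by $W_1$, $W_2$ and the entries of the $d_k$. Every acyclic complex $\mathbb G$ of our format over a Noetherian ring $S$ is induced by a homomorphism $R_0\to S$.*

*Proof.* The ring $R_0$ is obtained from (7.1) by replacing $V_\lambda$ with $C_\lambda$. The listed elements generate a subring that is stable under $\mathfrak l_z\times\mathfrak{sl}(F_2)\times\mathfrak{gl}(F_0)$ and contains all highest weight vectors. This subring is therefore $R_0$.

Embed $S$ in $S'=\prod_{\mathfrak p\in\operatorname{Ass}S}S_{\mathfrak p}$. Over each factor, $\mathbb G$ splits by the Auslander–Buchsbaum formula. Since $r_2,r_1\ge1$, we can choose in turn matrices $Y_2,Y_1$ of determinant one and a matrix $\iota_0$, all over $S'$, such that the differentials of $\mathbb G$ are
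$$Y_2\,\epsilon(d_3),\qquad Y_1\,\epsilon(d_2)\,Y_2^{-1},\qquad \iota_0\,\epsilon(d_1')\,Y_1^{-1}.$$
Translate the point $\epsilon$ of $\operatorname{Spec}A_0$ by $(Y_1,Y_2)\in\Gamma(S')$, and send $\iota$ to $\iota_0$. This gives a homomorphism $\psi:A_0\otimes P\to S'$ that carries each $d_k$ to the corresponding differential of $\mathbb G$.

It remains to see that $\psi(R_0)\subset S$. Let $J\subset S$ be an ideal of depth at least $2$. Any $g\in S'$ with $Jg\subset S$ lies in $S$, because $\operatorname{Hom}(J,S)=S$ and $JS'=S'$. Taking $J=I(d_3)$ for $\mathbb G$ gives $\psi(W_2)\subset S$. Taking $J=I(d_2)\subset\psi(W_2)S$ then gives $\psi(W_1)\subset S$. ∎

Fix $m\ge1$. Choose bases $\eta_l$ of $\mathbb L_m$ and $\xi_l$ of $\mathbb L_m^-$ with $m(\eta_k,\xi_l)=\delta_{kl}$. The next lemma is a version of the local structure theorem of [BLV].

**Lemma 7.3.** *For $0\ne t\in W$, the ring $R_m[1/t]$ is a polynomial ring over $R_{m-1}[1/t]$ in the elements $\xi_lt$. The forms*
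$$c_l(s,t)=s\,\xi_lt-t\,\xi_ls$$
*are 2-cocycles on $W$ with values in $R_{m-1}$.*

*Proof.* The space $W$ is killed by $\mathbb L$ and $\mathfrak l_z$, and $h_z$ acts on it as the identity. Hence $\xi_lt\in R_m$, and (K3) gives
$$\eta_k\xi_lt=[\eta_k,\xi_l]t=\delta_{kl}\,t .$$
The $\eta_k$ act on $R_m$ as commuting locally nilpotent derivations, and their common kernel is $R_{m-1}$. Applying Lemma 2.2b to them one at a time gives the first claim. The displayed formula shows that they kill $c_l(s,t)$. Finally, $c_l$ is a coboundary over $R_m$, so it is a cocycle. ∎

**Proposition 7.4.** *Let $S$ be Noetherian, and let $\phi:R_{m-1}\to S$ satisfy $\operatorname{depth}\phi(W)S\ge3$. Then there are linear maps $\pi_l:W\to S$ with $\partial\pi_l=\phi\circ c_l$. For any such maps, $\phi$ extends to $R_m$ with $\xi_lt\mapsto\pi_l(t)$ for all $t\in W$.*

*Proof.* The $\pi_l$ exist because $H^2(W;S)=0$. For each $t$ in a basis of $W$, Lemma 7.3 gives an extension
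$$\phi_t:R_m[1/t]\to S[1/\phi(t)],\qquad \xi_lt\mapsto\pi_l(t).$$
Applying $\phi_t$ to $c_l(s,t)$ shows that $\phi_t(\xi_ls)=\pi_l(s)$ for every $s\in W$. So the maps $\phi_t$ agree on overlaps. They glue to a homomorphism from $R_m$ to the ring of regular functions on $\operatorname{Spec}S\setminus V(\phi(W))$. That ring is $S$, because the depth is at least $2$. ∎

## §8. Comparison with the structure maps $p_m$

We recall Weyman's construction [W18, §§6–7]. It begins with the ring $R_a$. This is the coordinate ring of the closure of the set of acyclic complexes of vector spaces, taken together with their multipliers.

One then adjoins the entries of maps $p_m$ from $\mathbb L_m^*$ to Koszul 1-cochains on $W$. The map $p_1$ lifts a cocycle $q_1$, which is specified up to a scalar as a nonzero equivariant map $\mathbb L_1^*\to\bigwedge^2W^*\otimes R_a$. For $m\ge2$, the map $p_m$ lifts the restriction of $\sum p_k\wedge p_{m-k}$ along an inclusion $\mathbb L_m^*\to(\bigwedge^2\mathbb L)_m^*$ dual to the bracket.

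The scalar in this inclusion is not written out in [W18]. We take it to be $-1/(m-1)$. Viewing $p_m(t)$ as an element of $\mathbb L_m$ with ring coefficients, the recursion reads
$$(m-1)\,\partial p_m(s,t)+\sum_{0<k<m}[p_k(s),p_{m-k}(t)]=0. \tag{8.1}$$

Weyman's $m$-th ring is obtained by imposing all relations that hold for split complexes with arbitrary choices of $p_1,\dots,p_m$, and then taking the ideal transform with respect to $I(d_2)I(d_3)$. The ring $\hat R_{gen}$ is the limit of these rings.

In our ring, define $p_m(t)\in\mathbb L_m\otimes R_m$ by
$$(p_m(t),\xi)=\xi t\qquad(\xi\in\mathbb L_m^-,\ t\in W).$$

**Lemma 8.1.** *These maps satisfy $\partial p_1=q_1$, for a suitable scaling of $q_1$, and they satisfy (8.1).*

*Proof.* The map $\partial p_1$ is $\Gamma$-equivariant and has entries in $A_0$. It is nonzero by (4.2). This is the first claim.

Adjoin to $\mathbb L$ an element $h$ with $[h,\eta]=m\eta$ for $\eta\in\mathbb L_m$, and form the series $\mathbf p(t)=th+\sum p_m(t)$. Let $\eta\in\mathbb L$ act on its coefficients. The equality $\eta\xi t=[\eta,\xi]t$ and (K3) give $\eta\cdot\mathbf p(t)=[\mathbf p(t),\eta]$. Therefore
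$$\Phi(s,t)=[\mathbf p(s),\mathbf p(t)]-s\,\mathbf p(t)+t\,\mathbf p(s)$$
satisfies $\eta\cdot\Phi=[\Phi,\eta]$. Its components $\Phi_0$ and $\Phi_1$ vanish. For $m\geq 2$, its component $\Phi_m$ is the left side of (8.1).

Suppose $\Phi_k=0$ for all $k<m$. Then $\mathbb L$ kills the entries of $\Phi_m$, so they span a $\Gamma$-stable subspace of $A_0$. Orthogonality of different drops gives $\epsilon(p_k(t))\in\mathbb L_k\cap\mathfrak l_x$. This intersection is zero for $k\ge2$, since the factors of $\mathfrak l_x$ have type A. Hence $\epsilon(\Phi_m)=0$, and $\Phi_m=0$ by Lemma 5.1. ∎

**Proposition 8.2.** *The ring $R_m$ is Weyman's $m$-th ring, and $\hat R=\hat R_{gen}$.*

*Proof.* Let $R_m'\subset R_m$ be generated by $R_0$ and the entries of $p_1,\dots,p_m$. It is a finitely generated domain, so the $\mathbb C$-points at which each $d_k$ has rank $r_k$ are dense.

By Lemma 8.1, each such point gives an acyclic complex of vector spaces, its multipliers, and a choice of $p_1,\dots,p_m$. By Lemma 7.2 and Proposition 7.4 with $S=\mathbb C$, all such data occur. Thus $R_0=R_a$, and $R_m'$ has exactly the relations that Weyman imposes.

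By Lemma 7.3, we have $R_m'[1/t]=R_m[1/t]$ for $0\ne t\in W$. So $R_m$ lies in the ideal transform of $R_m'$.

Conversely, $I(d_2)I(d_3)$ contains $I(d_2)^2$. By Corollary 4.5 it therefore contains two elements that form a regular sequence in $A\otimes P$. So an element of the transform lies in $A\otimes P$. Being a fraction of elements of $R_m'$, it is $SL(F_0')$-invariant and killed by $\mathbb L_k$ for $k>m$. Hence it lies in $R_m$. ∎

Since $I(d_3)$ has depth at least $2$ in $\hat R$, the ring $\hat R$ is also the ring of regular functions on the complement of $V(I(d_3))$. This is the description used in [W18, Theorem 9.1].

## §9. The main theorem

**Theorem 9.1** (Weyman). *The following statements hold for every format.*

*a) The pair $(\hat R,\mathbb F)$ is generic, and $\hat R=\hat R_{gen}$.*

*b) There is a flat family over the affine line whose fibres away from $0$ are isomorphic to $\hat R$. Its fibre $\hat R_{spec}$ over $0$ is the sum (7.1) with the Cartan product. The Lie algebra $\mathfrak g(T_{p,q,r})\times\mathfrak{gl}(F_2)\times\mathfrak{gl}(F_0)$ acts on $\hat R_{spec}$ by derivations, and this action is multiplicity free.*

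*c) If $\mathbb L$ is finite dimensional, that is, if $T_{p,q,r}$ is a Dynkin diagram, then $\hat R$ and $\hat R_{spec}$ are finitely generated. Otherwise $\hat R$ is not Noetherian.*

*Proof.* a) Acyclicity was shown after Definition 7.1. Let $\mathbb G$ be an acyclic complex over a Noetherian ring $S$. Lemma 7.2 gives a homomorphism $\phi:R_0\to S$ inducing $\mathbb G$. By Theorem 2.1, the ideal $\phi(W)S$ has depth at least $3$. Proposition 7.4 extends $\phi$ to $R_1,R_2,\dots$, and hence to $\hat R$. The identification with $\hat R_{gen}$ is Proposition 8.2.

b) We use a variant of the contraction of Popov [P]. Let $A^{\le n}$ be spanned by the $[v|w]$ for which $v$ has drop $\beta$ with $\sum\beta_i\le n$. By Lemma 4.2 this is a ring filtration, and $\operatorname{gr}A$ is $\bigoplus V_\lambda\otimes E_\lambda$ with the Cartan product in both factors.

Put $\hat R^{\le n}=(A^{\le n}\otimes P)^{SL(F_0')}$. The Rees algebra $\bigoplus_{n\ge0}\hat R^{\le n}\tau^n$ is free over $\mathbb C[\tau]$. Its fibres at $\tau\ne0$ are $\hat R$, and its fibre at $0$ is
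$$\hat R_{spec}=(\operatorname{gr}A\otimes P)^{SL(F_0')}.$$

This ring has the decomposition (7.1), and its product is equivariant for $\mathfrak g\times\mathfrak{sl}(F_2)\times\mathfrak{gl}(F_0)$. The product adds the weights $\lambda$ and the degrees in $P$, and these together determine $\sigma$. So it maps the summands $\sigma$ and $\tilde\sigma$ to the summand $\sigma+\tilde\sigma$. It is nonzero on highest weight vectors, because these lie in the domain $\hat R^{\le0}$. It is therefore the Cartan product.

Since $\theta$ is additive, the centre of $\mathfrak{gl}(F_2)$ also acts by derivations. If $T$ is affine, extend each $\omega_i$ to the full Cartan subalgebra of $\mathfrak g(T)$, and extend each $\lambda$ additively. The Cartan projections preserve drops, so they are $\mathfrak g(T)$-linear. The summands remain irreducible and pairwise non-isomorphic.

c) In either ring, consider the subring generated by the finitely many summands attached to the basis of $\Lambda$. It is a submodule containing all highest weight vectors, so it is the whole ring. If $T$ is a Dynkin diagram, these summands are finite dimensional.

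If $\mathbb L$ is infinite dimensional, Lemma 7.3 shows that $\hat R[1/\Delta_z]$ is a polynomial ring in infinitely many variables over $R_0[1/\Delta_z]$. So $\hat R$ is not Noetherian. ∎

**Remark 9.2.** A finitely generated domain with a rational action of a connected reductive group has rational singularities if its ring of invariants under a maximal unipotent subgroup does (see [P]). By §7, that ring of invariants is a polynomial ring for $\hat R$. So in the Dynkin case $\hat R$ has rational singularities, which is [W18, Theorem 10.2].

## §10. An example

Take the format $(1,3,3,1)$. The graph $T$ is the path $z,u,x$, and $\mathfrak g=\mathfrak{sl}_4$. The ring $A$ consists of the functions on $SL_4$ that depend only on the first three columns. It is the polynomial ring on a $4\times3$ matrix with rows $X_1,\dots,X_4$.

Up to signs and order, $d_3$ is the vector $X_1$, the rows of $d_2$ are the cross products $X_1\times X_k$, and the entries of $d_1'$ are the determinants $\det(X_1,X_k,X_l)$. Here $k,l\in\{2,3,4\}$. The map $\iota$ is a single new variable $a_1$, so $\hat R=A[a_1]$. This is the polynomial ring of [W18, Theorem 11.2] for $r_3=1$.
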